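\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,linktocpage]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\U}{U}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Row}{\mathrm{Row}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\setlist[enumerate]{noitemsep,label=\textup{(\alph*)}}

\begin{document}

\title[Exoticness of unit groups of continuous rings]{An elementary proof of exoticness for unit groups of continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

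\begin{abstract}
We give a short proof of the theorem of Schneider and Thom that every strongly continuous unitary representation of the unit group of a non-discrete irreducible, continuous ring is trivial. The proof consists of row reduction, one commutator identity and the Cauchy--Schwarz inequality, and it is the same in every characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

In the 1930s, von Neumann discovered an extension of projective geometry in which the dimension of a subspace can be any real number between $0$ and $1$~\cite{VonNeumann}. The coordinate rings of these geometries, the irreducible \emph{continuous rings}, generalize matrix rings over division rings. Each such ring $R$ has a canonical rank function $\rk \colon R \to [0,1]$, and the metric $(a,b) \mapsto \rk(a-b)$ makes its group of units $\GL(R)$ a topological group. Two standard examples for which this topology is not discrete are the rank completion $\M_{\infty}(F)$ of $\varinjlim \M_{2^{i}}(F)$, for a field $F$, and the ring of operators affiliated with a $\mathrm{II}_{1}$ factor.

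A topological group is called \emph{exotic} if all of its strongly continuous unitary representations are trivial. The first such groups were found by Herer and Christensen~\cite{HererChristensen}. Carderi and Thom~\cite{CarderiThom} showed that $\GL(\M_{\infty}(F))$ is exotic for every finite field $F$, and Schneider and Thom recently settled the general case.

\begin{thm}[{\cite[Theorem~1.1]{SchneiderThom}}]\label{theorem:exotic}
For every non-discrete irreducible, continuous ring $R$, the group $\GL(R)$ is exotic in the rank topology.
\end{thm}

The proof in~\cite{SchneiderThom} embeds a ring $\M_{\infty}(F)$ into $R$ or into a corner of $R$, uses it to find a non-central element in the kernel of a given representation, and concludes by Schneider's theorem that $\GL(R)$ is topologically simple modulo its centre~\cite{SchneiderGeometric}. In positive characteristic, the middle step depends, through~\cite{CarderiThom}, on Gluck's character estimates. In characteristic zero, it depends on charmenability of arithmetic groups~\cite{BBHP} and on Kirillov's classification of characters.

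The closest later work is due to Jiang~\cite{Jiang}, who proved exoticness without character rigidity for unit groups of rank completions of block-diagonal limits $\varinjlim \M_{n_{i}}(A)$, where $A$ is any ring with a Sylvester rank function. His tool is a Kazhdan estimate for the additive groups $\M_{r}(\mathbb{Z})$, uniform in $r$ and obtained from spectral measures on the dual tori. His class of rings includes non-regular ones but, as he points out, it does not cover all continuous rings. One can deduce Theorem~\ref{theorem:exotic} from his theorem by adding the embedding of $\M_{\infty}(F)$ and the simplicity theorem. The proof of the latter in~\cite{SchneiderGeometric} rests in turn on the density of algebraic elements and on continuous triangularization.

The purpose of this note is to prove Theorem~\ref{theorem:exotic} directly from the basic facts of von Neumann's dimension theory. We need no characters, no spectral theorem, no limit ring and no information about normal subgroups. What we obtain is the following inequality, in which continuity plays no role.

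\begin{thm}\label{theorem:inequality}
Let $R$ be a non-discrete irreducible, continuous ring, let $H$ be a Hilbert space, and let $\pi \colon \GL(R) \to \U(H)$ be any homomorphism. Then, for all $\xi \in H$ and $\delta > 0$,
\[
  \sup_{g \in \GL(R)} \Vert \pi(g)\xi - \xi \Vert \ \leq \ 9 \sup_{g \in \GL(R), \ \rk(1-g) \leq \delta} \Vert \pi(g)\xi - \xi \Vert .
\]
\end{thm}

Theorem~\ref{theorem:exotic} follows on letting $\delta \to 0$. The inequality also shows that every identity neighbourhood is a Kazhdan set for the abstract group $\GL(R)$, with a universal constant.

\begin{cor}\label{corollary:kazhdan}
Let $R$ and $\pi$ be as in Theorem~\ref{theorem:inequality}, and let $V$ be an identity neighbourhood in $\GL(R)$. If $\sup_{g \in V} \Vert \pi(g)\xi - \xi \Vert < \frac{1}{9}$ for some unit vector $\xi$, then $\pi$ has a non-zero fixed vector.
\end{cor}

The argument runs as follows. Write $R = \M_{n}(S)$ with $n$ large. The unipotent subgroups belonging to the last column and to the last row are small in the rank metric, so they fix vectors $\eta$ and $\zeta$, respectively, which are close to $\xi$. The key observation (Lemma~\ref{lemma:key}) is that the whole orbit of $\eta$ under the elementary group $\EL_{n-1}(S)$ lies on a sphere centred at $\zeta$. Hence this large group hardly moves $\xi$. By row reduction, it accounts for all of $\GL(R)$ up to five small factors.

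Several of the ideas involved come from earlier work. Deriving exoticness from a displacement bound that is independent of the matrix size is also the strategy of~\cite{Jiang}. The configuration of a row group and a column group normalized by $\EL_{n-1}$, together with the stable range factorization of Bass and Vaserstein~\cite{Bass,Vaserstein}, was used by Shalom~\cite{Shalom} to prove property~(T). Lemma~\ref{lemma:key} is a form of the orthogonality of fixed subspaces for Heisenberg groups over rings, found by Ershov and Jaikin-Zapirain~\cite[Section~4]{ErshovJaikin}. We prove it directly by producing many orthogonal translates of one vector, a device familiar from character rigidity (see, e.g.,~\cite{Bekka}). Our contribution is to notice that over a continuous ring this orthogonality is exact, takes a few lines to prove, and yields the full theorem at once.

Section~\ref{section:vectors} records a standard fact about Hilbert spaces, and Section~\ref{section:rings} supplies the matrix decomposition of $R$. The two lemmas on rows and columns are proved in Section~\ref{section:rows.columns} and combined in Section~\ref{section:proof}. We close with a question in Section~\ref{section:question}.

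\section{Almost invariant vectors}\label{section:vectors}

Let a group $G$ act on a Hilbert space $H$ by unitary operators. From now on we write $g\xi$ for the image of $\xi \in H$ under $g \in G$, and we put
\[
  \ell_{\xi}(g) \, \defeq \, \Vert g\xi - \xi \Vert .
\]
The triangle inequality gives $\ell_{\xi}(gh) \leq \ell_{\xi}(g) + \ell_{\xi}(h)$ for all $g,h \in G$. The next lemma is well known.

\begin{lem}\label{lemma:fixed}
Let $K$ be a subgroup of $G$, let $\xi \in H$, and suppose that $\ell_{\xi} \leq \epsilon$ on $K$. Then $K$ fixes a vector $\eta \in H$ with $\Vert \eta - \xi \Vert \leq \epsilon$.
\end{lem}

\begin{proof}
The closed convex hull of $K\xi$ is $K$-invariant and lies in the closed ball of radius $\epsilon$ about $\xi$. Its unique element of least norm is fixed by $K$.
\end{proof}

\section{Continuous rings as matrix rings}\label{section:rings}

A unital ring $R$ is \emph{regular} if $a \in aRa$ for all $a \in R$. Its principal right ideals then form a complemented, modular lattice. One calls $R$ \emph{continuous} if, in addition, this lattice is complete, meets distribute over suprema of chains, and joins distribute over infima of chains. A non-zero ring is \emph{irreducible} if it is not a product of two non-zero rings. Idempotents $e,f$ are \emph{orthogonal} if $ef = fe = 0$.

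By~\cite[II.XVII, Theorems~17.1 and~17.2]{VonNeumann}, an irreducible, continuous ring $R$ has exactly one \emph{rank function}. This is a map $\rk \colon R \to [0,1]$ which vanishes only at $0$, is additive on orthogonal idempotents, and satisfies
\[
  \rk(1) = 1, \qquad \rk(ab) \leq \min \{ \rk(a), \rk(b) \} \quad (a,b \in R).
\]
The ring is \emph{non-discrete} if the topology of the metric $(a,b) \mapsto \rk(a-b)$ is not discrete. The following classical facts are all that we import about such rings.

\begin{thm}[von Neumann]\label{theorem:von.neumann}
Let $R$ be a non-discrete irreducible, continuous ring.
\begin{enumerate}
  \item\label{vn:centre} The centre of $R$ is a field.
  \item\label{vn:split} For each $m \geq 1$, every idempotent of $R$ is a sum of $m$ pairwise orthogonal idempotents of equal rank.
  \item\label{vn:equivalent} If $p,q \in R$ are idempotents of equal rank, then $p = uv$ and $q = vu$ for some $u \in pRq$ and $v \in qRp$.
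\end{enumerate}
\end{thm}

Item~\ref{vn:centre} is~\cite[II.II, Theorem~2.7]{VonNeumann}. Item~\ref{vn:split} holds because $\rk$ maps every maximal chain of idempotents onto $[0,1]$; see~\cite[I.VII, Theorem~7.3]{VonNeumann} and~\cite[Corollary~7.20]{SchneiderGAFA}. Item~\ref{vn:equivalent} says that $pR \cong qR$ as right modules, which holds because principal right ideals of equal dimension have a common complement~\cite[I.VI, Theorem~6.9]{VonNeumann}.

In the next lemma, subfields are understood to share the identity of the ambient ring. Part~\ref{m:range} is the familiar stable range condition (cf.~\cite[Proposition~4.12]{Goodearl}), and we include its proof for completeness.

\begin{lem}\label{lemma:matrix}
Let $R$ be a non-discrete irreducible, continuous ring and let $n \geq 1$. Then $R$ can be identified with $\M_{n}(S)$, for some unital ring $S$, in such a way that the following hold.
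\begin{enumerate}
  \item\label{m:rank} If $a \in \M_{n}(S)$ is supported in one row or in one column, then $\rk(a) \leq \frac{1}{n}$.
  \item\label{m:fields} For every $m \geq 1$, the ring $S$ has a subfield with at least $m$ elements.
  \item\label{m:range} If $a,b,r \in S$ and $ra + b = 1_{S}$, then $S(a+vb) = S$ for some $v \in S$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{theorem:von.neumann}, we may write $1 = e_{1} + \dots + e_{n}$ with pairwise orthogonal idempotents of rank $\frac{1}{n}$, and choose $u_{i} \in e_{1}Re_{i}$ and $v_{i} \in e_{i}Re_{1}$ with $u_{i}v_{i} = e_{1}$ and $v_{i}u_{i} = e_{i}$. Put $S \defeq e_{1}Re_{1}$. Then $a \mapsto (u_{i}av_{j})_{i,j}$ is a ring isomorphism $R \to \M_{n}(S)$, with inverse $(s_{ij})_{i,j} \mapsto \sum_{i,j} v_{i}s_{ij}u_{j}$.

\ref{m:rank} Such a matrix lies in $e_{i}R$ or in $Re_{i}$ for some $i$.

\ref{m:fields} Let $F$ be the prime field of the centre of $R$. Splitting $e_{1}$ into $m$ parts in the same way, we see that $S$ is an $m \times m$ matrix ring over a non-zero $F$-algebra. So $S$ contains a unital copy of $\M_{m}(F)$. A prime field has an extension of every degree, and an extension of degree $m$ embeds into $\M_{m}(F)$ by acting on itself. It has at least $2^{m}$ elements.

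\ref{m:range} Choose $a' \in R$ with $aa'a = a$. Replacing $a'$ by $e_{1}a'e_{1}$, we may assume that $a' \in S$. The idempotents $a'a$ and $aa'$ both have rank $\rk(a)$, so $p \defeq 1_{S} - a'a$ and $q \defeq 1_{S} - aa'$ are idempotents of equal rank. Take $u \in pRq \subseteq S$ and $v \in qRp \subseteq S$ with $uv = p$. Since $qa = 0$, the left ideal $S(a+vb)$ contains $q(a+vb) = vb$. It therefore contains $a$ and $uvb = pb$, hence $pra + pb = p$, and hence $p + a'a = 1_{S}$.
\end{proof}

\section{Rows, columns and orthogonality}\label{section:rows.columns}

Throughout this section, $S$ is a unital ring and $n \geq 3$. For $i \neq j$ and $s \in S$, let $x_{ij}(s) \in \GL_{n}(S)$ be the matrix obtained from the identity by putting $s$ in position $(i,j)$. For $k \leq n$, we regard $\GL_{k}(S)$ as the upper left corner of $\GL_{n}(S)$, and we let $\EL_{k}(S)$ be the group generated by all $x_{ij}(s)$ with $i,j \leq k$. For $2 \leq k \leq n$, we also consider the subgroups
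\[
  \Col_{k} \, \defeq \, \left\{ \begin{pmatrix} 1_{k-1} & * \\ 0 & 1 \end{pmatrix} \right\}, \qquad
  \Row_{k} \, \defeq \, \left\{ \begin{pmatrix} 1_{k-1} & 0 \\ * & 1 \end{pmatrix} \right\}
\]
of $\EL_{k}(S)$. Note that $\GL_{n-1}(S)$ normalizes $\Col_{n}$.

The following lemma is the heart of the proof.

\begin{lem}\label{lemma:key}
Suppose that $S$ has the property in Lemma~\ref{lemma:matrix}\ref{m:fields}, and let $\GL_{n}(S)$ act unitarily on a Hilbert space. If $\eta$ is fixed by $\Col_{n}$ and $\zeta$ is fixed by $\Row_{n}$, then
\[
  \langle h\eta, \zeta \rangle \, = \, \langle \eta, \zeta \rangle \qquad \text{for all } h \in \EL_{n-1}(S).
\]
\end{lem}

\begin{proof}
The group $\EL_{n-1}(S)$ preserves the space of $\Col_{n}$-fixed vectors. As $\eta$ is an arbitrary element of this space, it suffices to treat a generator $h = x_{ij}(s)$, where $i,j < n$. Put $\theta \defeq \eta - h\eta$, which is again fixed by $\Col_{n}$. We have to show that $\langle \theta, \zeta \rangle = 0$.

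Let $t \in S$ be invertible. The matrices $x \defeq x_{nj}(t) \in \Row_{n}$ and $y \defeq x_{in}(st^{-1}) \in \Col_{n}$ satisfy $yxy^{-1} = xh$. Since $y$ fixes both $\eta$ and $\theta$,
\[
  \langle x\eta, \theta \rangle \, = \, \langle yxy^{-1}\eta, \theta \rangle \, = \, \langle xh\eta, \theta \rangle .
\]
Thus $\langle x_{nj}(t)\theta, \theta \rangle = 0$ for every invertible $t \in S$.

Now let $t_{1},\dots,t_{m}$ be distinct elements of a subfield of $S$. Their differences are invertible, so the vectors $x_{nj}(t_{1})\theta, \dots, x_{nj}(t_{m})\theta$ are pairwise orthogonal. Since $\Row_{n}$ fixes $\zeta$, the Cauchy--Schwarz inequality gives
\[
  m \, \vert \langle \theta, \zeta \rangle \vert \, = \, \Bigl\vert \Bigl\langle \sum\nolimits_{k=1}^{m} x_{nj}(t_{k})\theta, \, \zeta \Bigr\rangle \Bigr\vert \, \leq \, \sqrt{m} \, \Vert \theta \Vert \, \Vert \zeta \Vert .
\]
As $m$ can be arbitrarily large, $\langle \theta, \zeta \rangle = 0$.
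\end{proof}

The second lemma is Gaussian elimination, in the form given to it by Bass and Vaserstein~\cite{Bass,Vaserstein}.

\begin{lem}\label{lemma:gauss}
If $S$ has the property in Lemma~\ref{lemma:matrix}\ref{m:range}, then
\[
  \GL_{n}(S) \, = \, \Col_{n} \cdot \Row_{n} \cdot \Col_{n} \cdot \Row_{n} \cdot \EL_{n-1}(S) \cdot \GL_{1}(S) .
\]
\end{lem}

\begin{proof}
It suffices to show that
\[
  \GL_{k}(S) \, \subseteq \, \Col_{k} \cdot \Row_{k} \cdot \Col_{k} \cdot \Row_{k} \cdot \GL_{k-1}(S) \qquad (2 \leq k \leq n),
\]
because we can apply this for $k = n, n-1, \dots, 2$ in turn, and $\Col_{k}$ and $\Row_{k}$ lie in $\EL_{n-1}(S)$ when $k < n$.

Let $g \in \GL_{k}(S)$. If $b_{1},\dots,b_{k}$ is the last column of $g$ and $r_{1},\dots,r_{k}$ is the last row of $g^{-1}$, then $\sum_{i} r_{i}b_{i} = 1$. By hypothesis, there is $v \in S$ such that $b_{1} + v\sum_{i \geq 2} r_{i}b_{i}$ is left invertible. Hence the $k-1$ elements
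\[
  b_{1} + vr_{k}b_{k}, \ b_{2}, \ \dots, \ b_{k-1}
\]
generate $S$ as a left ideal. We now multiply $g$ from the left four times. First, $x_{1k}(vr_{k}) \in \Col_{k}$ makes these elements the first $k-1$ entries of the last column. Since they generate $S$, a suitable element of $\Row_{k}$ then turns the last entry of that column into $1$. Next, an element of $\Col_{k}$ clears the other entries of the column, leaving an invertible matrix $\left(\begin{smallmatrix} g' & 0 \\ w & 1 \end{smallmatrix}\right)$. Its inverse has the same last column, so $g' \in \GL_{k-1}(S)$. Finally, $\left(\begin{smallmatrix} 1 & 0 \\ -w(g')^{-1} & 1 \end{smallmatrix}\right) \in \Row_{k}$ removes $w$. Solving for $g$ gives the claim.
\end{proof}

\section{Proof of the main result}\label{section:proof}

We can now deduce the statements made in the introduction.

\begin{proof}[Proof of Theorem~\ref{theorem:inequality}]
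Let $\epsilon \defeq \sup \{ \ell_{\xi}(g) \mid g \in \GL(R), \, \rk(1-g) \leq \delta \}$. Choose $n \geq 3$ with $\frac{1}{n} \leq \delta$, and write $R = \M_{n}(S)$ as in Lemma~\ref{lemma:matrix}. By part~\ref{m:rank} of that lemma, $\ell_{\xi} \leq \epsilon$ on each of the groups $\Col_{n}$, $\Row_{n}$ and $\GL_{1}(S)$. Lemma~\ref{lemma:fixed} provides a $\Col_{n}$-fixed vector $\eta$ and a $\Row_{n}$-fixed vector $\zeta$, both within distance $\epsilon$ of $\xi$. For $h \in \EL_{n-1}(S)$, Lemma~\ref{lemma:key} yields $\Vert h\eta - \zeta \Vert = \Vert \eta - \zeta \Vert \leq 2\epsilon$, and so
\[
  \ell_{\xi}(h) \, \leq \, \Vert h\xi - h\eta \Vert + \Vert h\eta - \zeta \Vert + \Vert \zeta - \xi \Vert \, \leq \, 4\epsilon .
\]
By Lemma~\ref{lemma:gauss}, every $g \in \GL(R)$ is a product of one such $h$ and five elements of $\Col_{n} \cup \Row_{n} \cup \GL_{1}(S)$. Hence $\ell_{\xi}(g) \leq 4\epsilon + 5\epsilon = 9\epsilon$.
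\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:exotic}]
Let $\pi \colon \GL(R) \to \U(H)$ be a strongly continuous homomorphism, and let $\xi \in H$. The right-hand side of the inequality in Theorem~\ref{theorem:inequality} tends to $0$ as $\delta \to 0$, while the left-hand side does not depend on $\delta$. So $\pi(g)\xi = \xi$ for all $g \in \GL(R)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:kazhdan}]
Theorem~\ref{theorem:inequality} gives $\sup_{g \in \GL(R)} \ell_{\xi}(g) < 1$. By Lemma~\ref{lemma:fixed}, there is a fixed vector at distance less than $1$ from the unit vector $\xi$, and it cannot be zero.
\end{proof}

\section{A question about reflexive spaces}\label{section:question}

Some exotic groups have no representations on a much wider class of Banach spaces. By a theorem of Megrelishvili~\cite{Megrelishvili}, every strongly continuous representation of the group of increasing homeomorphisms of $[0,1]$ by linear isometries of a reflexive space is trivial. The proof of Lemma~\ref{lemma:key} relies on orthogonality, and so it leaves the corresponding question for continuous rings unanswered.

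\begin{problem}
Let $R$ be a non-discrete irreducible, continuous ring. Is every strongly continuous representation of $\GL(R)$ by linear isometries of a reflexive Banach space trivial?
\end{problem}

\end{document}
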